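\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\w{\omega}
\def\wb{\bar{\omega}}
\def\e{\varepsilon}

\title{Paley Type Partial Difference Sets, Abelian Groups Which Are Not Direct Squares, and Character Sums Modulo $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we construct a Paley type partial difference set in $\Z_9^3\times\Z_3^2$. This shows that an abelian group of square order containing such a set need not have the form $A\times A$. To our knowledge, all previous examples had this form. As a consequence, we prove that a group $\Z_9^a\times\Z_3^b$ of order $3^{8k}$ contains a Paley type partial difference set if and only if $a\neq1$. The main tool is a decomposition of character sums over $\Z_9^3$ by means of a cubic character modulo $9$.
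\end{abstract}

\section{Introduction}
We assume some acquaintance with strongly regular graphs and partial difference sets. Our references are the book of Brouwer and Van Maldeghem \cite{BV22} and the survey of Ma \cite{M94}. All groups in this paper are finite, abelian and additively written, and $\Z_n$ stands for $\Z/n\Z$.

Let $G$ be a group of order $v$, and let $D\subseteq G\setminus\{0\}$ satisfy $-D=D$. We call $D$ a {\it Paley type partial difference set} (Paley type PDS) if its Cayley graph is strongly regular with parameters
\[
\left(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4}\right).
\]
The following are the basic known results on their existence.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(i)] (\cite{P33}) If $q\equiv1\pmod 4$ is a prime power, the nonzero squares of $\F_q$ form a Paley type PDS in $(\F_q,+)$.
\item[(ii)] (\cite{D94,LM95}) For any odd prime $p$ and any $r\ge1$, the group $\Z_{p^r}\times\Z_{p^r}$ contains a Paley type PDS.
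\item[(iii)] (\cite{P10,W20}) Let $v>1$ not be a prime power. Some group of order $v$ contains a Paley type PDS if and only if $v=n^4$ or $9n^4$ for an odd integer $n>1$.
\item[(iv)] (\cite{DPSS}) If two groups of the same order contain Paley type PDSs, then so does their direct product.
\end{itemize}
\end{theorem}

Wang \cite{W19} lists two key problems on Paley type PDSs: to find the orders in which they exist, and to find the groups of a given order in which they exist. The first is settled by (i) and (iii). The second is described in \cite{W19} as largely out of reach.

We say that $G$ is a {\it direct square} if $G\cong A\times A$ for some group $A$. The examples of Davis \cite{D94}, Leung and Ma \cite{LM95}, and Polhill \cite{P02} are built on $R\times R$ for a finite local ring $R$. The groups in \cite{P10} are also direct squares, and the product construction (iv) preserves this property. As far as we know, every group of square order in which a Paley type PDS has been found is a direct square. Hence, the first question to be decided in Wang's second problem for square orders is the following.

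\begin{problem}\label{prob}
If a group of square order contains a Paley type PDS, must it be a direct square?
\end{problem}

The closest results known to us are those of Chen, Ray-Chaudhuri and Xiang \cite{CRX96} and Hou, Leung and Xiang \cite{HLX01}. They constructed Latin square type partial difference sets in $\Z_{p^2}^t$, where $t$ may be odd, but those sets do not have the Paley parameters.

In this paper, we will show that the answer to Problem~\ref{prob} is negative.

\begin{theorem}\label{thm:main}
The group $\Z_9^3\times\Z_3^2$ contains a Paley type PDS, with parameters $(6561,3280,1639,1640)$.
\end{theorem}

This initial example leads to infinite families. In particular, it solves Wang's second problem for all groups of exponent at most $9$ whose order is a power of $3^8$. The cases with odd $a\ge3$ in the next theorem are new.

\begin{theorem}\label{thm:family}
Let $G=\Z_9^a\times\Z_3^b$ have order $3^{8k}$, where $k\ge1$. Then, $G$ contains a Paley type PDS if and only if $a\neq1$.
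\end{theorem}

We also show that no smaller $3$-group could have been used.

\begin{theorem}\label{thm:min}
Among the $3$-groups of square order at most $3^8$ which are not direct squares, $\Z_9^3\times\Z_3^2$ is the only one containing a Paley type PDS.
\end{theorem}

Our set is assembled from five functions on $\Z_9^3$, one for the zero element of $\Z_3^2$ and one for each subgroup of order $3$. The Fourier transforms of the last four do not have constant absolute value. However, each differs from a function of constant absolute value by one and the same term, and the first function compensates for this term. In Section~\ref{sec:sums}, we reduce these transforms to short sums, so that the whole construction in Section~\ref{sec:const} can be checked by hand.

\section{Character sums modulo $9$}\label{sec:sums}
\subsection{Preliminary}
For a function $f$ on a group $G$ and a character $\chi$ of $G$, put $\widehat f(\chi)=\sum_{x\in G}f(x)\chi(x)$. We denote the trivial character by $\chi_0$ and the characteristic function of $\{0\}$ by $\delta$. We call $f$ a {\it Paley function} if
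\begin{itemize}
\item[(i)] $f(0)=0$, and $f(x)=f(-x)\in\{1,-1\}$ for all $x\neq0$;
\item[(ii)] $\widehat f(\chi_0)=0$, and $\widehat f(\chi)=\pm\sqrt{|G|}$ for all $\chi\neq\chi_0$.
\end{itemize}

It is well known that a set $D=-D$ of $(v-1)/2$ nonzero elements of a group of order $v$ is a Paley type PDS if and only if $\chi(D)=(-1\pm\sqrt v)/2$ for all $\chi\ne\chi_0$. Applying this to $f=2\cdot 1_D-1+\delta$ gives the following form of the criterion.

\begin{lemma}\label{le:crit}(\cite{M94})
The Paley type PDSs in $G$ are exactly the sets $\{x\,|\,f(x)=1\}$, where $f$ is a Paley function on $G$.
\end{lemma}

Assume that $|G|$ is a square and $f$ is a Paley function. Then the values of $\widehat f$ are rational, and Galois conjugation gives $\widehat f(\chi^t)=\widehat f(\chi)$ for $t$ prime to $|G|$. By Fourier inversion, we obtain the usual multiplier property
\begin{equation}\label{eq:mult}
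f(tx)=f(x)\quad\mbox{whenever }\gcd(t,|G|)=1.
\end{equation}

Write $\zeta=e^{2\pi i/9}$ and $\w=\zeta^3$. For a function $F$ on $\Z_9^n$, we put $\widehat F(w)=\sum_vF(v)\zeta^{v\cdot w}$, where $v\cdot w$ is the standard inner product. We say that $F$ is {\it invariant} if $F(tv)=F(v)$ for all $t\in\Z_9^\ast$. In this case, $\widehat F$ is also invariant. We will use the Ramanujan sum
\begin{equation}\label{eq:ram}
c(u)=\sum_{t\in\Z_9^\ast}\zeta^{tu}=
\begin{cases}
6&\mbox{if }u=0,\\
-3&\mbox{if }u=\pm3,\\
0&\mbox{if }u\in\Z_9^\ast.
\end{cases}
\end{equation}
Let $\theta$ be the cubic character of $\Z_9^\ast$ given by $\theta(\pm(1+3j))=\w^j$, extended by zero to the nonunits. Thus, $\theta(2)=\wb$ and $\theta(5)=\w$. For a unit $t$, the value $c(1+t)$ is $6$ if $t=-1$, is $-3$ if $t=2$ or $5$, and is $0$ otherwise. Hence, for all $u\in\Z_9$,
\begin{equation}\label{eq:gauss}
\sum_{t\in\Z_9^\ast}c(1+tu)=0,\qquad
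\sum_{t\in\Z_9^\ast}\overline{\theta(t)}\,c(1+tu)=9\,\theta(u).
\end{equation}
If $u$ is a nonunit, every term vanishes. The constant $9$ is the product of the Gauss sums of $\theta$ and $\overline\theta$, whose individual values are not needed.

\subsection{Fourier transforms on $\Z_9^2$ and $\Z_9^3$}
For $j\in\Z_3=\{0,1,-1\}$, define the vectors
\[
X_j=(1,3j),\quad Y_j=(3j,1),\quad P_j=(1-3j,1+3j),\quad Q_j=(1-3j,-1-3j)
\]
of $\Z_9^2$. The letters $L$ and $M$ will range over the four symbols $X,Y,P,Q$. Every element of order $9$ is uniquely of the form $tL_j$ with $t\in\Z_9^\ast$, and the elements of order $3$ are the $\pm3L_0$. Put
\[
X_j^\perp=Y_{-j},\quad Y_j^\perp=X_{-j},\quad P_j^\perp=Q_{-j},\quad Q_j^\perp=P_{-j}.
\]
Then $L_j\cdot L_j^\perp=0$, $L_l\cdot L_j^\perp=\pm3$ for $l\neq j$, and $M_l\cdot L_j^\perp$ is a unit for $M\neq L$.

\begin{lemma}\label{le:plane}
Let $x$ be an invariant function on $\Z_9^2$, and put $r_L=\sum_jx(L_j)$. Assume that $\sum_Lx(3L_0)=\sum_Lr_L=0$. Then, it holds that
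\[
\widehat x(0)=x(0),\qquad
\widehat x(3L_0^\perp)=x(0)+9r_L,\qquad
\widehat x(L_j^\perp)=x(0)+3x(3L_0)-3r_L+9x(L_j).
\]
\end{lemma}
\begin{proof}
Summing over the orbits of $\Z_9^\ast$ and using (\ref{eq:ram}), we have
\begin{align*}
\widehat x(0)&=x(0)+2\sum_Mx(3M_0)+6\sum_Mr_M,\\
\widehat x(3L_0^\perp)&=x(0)+2\sum_Mx(3M_0)+6r_L-3\sum_{M\neq L}r_M,\\
\widehat x(L_j^\perp)&=x(0)+2x(3L_0)-\sum_{M\neq L}x(3M_0)+6x(L_j)-3(r_L-x(L_j)).
\end{align*}
The assumptions now give the assertion.
\end{proof}

Let $\mathcal F$ be the space of real invariant functions $F$ on $\Z_9^3=\Z_9^2\times\Z_9$ such that $F(v,-z)=F(v,z)$. These are exactly the functions of the form
\begin{equation}\label{eq:F}
F(v,0)=g(v),\qquad F(v,\pm3)=h(v),\qquad F(v,z)=\varphi(z^{-1}v)\quad(z\in\Z_9^\ast),
\end{equation}
where $g$ and $h$ are invariant and $\varphi(-v)=\varphi(v)$. If $F\in\mathcal F$, then $\widehat F\in\mathcal F$. We encode $\varphi$ by
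\[
s(v)=\varphi(v)+\varphi(4v)+\varphi(7v),\qquad
\beta(L_j)=-\tfrac12\bigl(\varphi(L_j)+\w\,\varphi(4L_j)+\wb\,\varphi(7L_j)\bigr).
\]
The function $s$ is invariant. We recover $\varphi$ from $\varphi(v)=s(v)/3$ for $v\in3\Z_9^2$ and
\begin{equation}\label{eq:phi}
3\varphi(tL_j)=s(L_j)-2\beta(L_j)\overline{\theta(t)}-2\overline{\beta(L_j)}\theta(t)\qquad(t\in\Z_9^\ast).
\end{equation}
Thus, any three real invariant functions $g,h,s$ and any twelve complex numbers $\beta(L_j)$ determine a unique $F\in\mathcal F$. We call $(g,h,s,\beta)$ the {\it data} of $F$. They depend linearly on $F$.

We say that a pair $(s,\beta)$ of numbers is {\it admissible} if it equals $(3\eta,0)$ or $(\eta,\eta\w^e)$ for some $\eta=\pm1$ and some integer $e$. For such a pair,
\begin{equation}\label{eq:adm}
s-4\,\mathrm{Re}(\w^l\beta)=\pm3\quad\mbox{for all integers }l.
\end{equation}
In particular, $\varphi$ takes only the values $\pm1$ if $s=\pm3$ on $3\Z_9^2$ and all twelve pairs $(s(L_j),\beta(L_j))$ are admissible.

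The following is the main formula of this section.

\begin{theorem}\label{thm:fourier}
Let $F\in\mathcal F$ have data $(g,h,s,\beta)$, and put
\[
B(w)=\sum_{L,j}\beta(L_j)\,\theta(L_j\cdot w)\qquad(w\in\Z_9^2).
\]
Then, it holds that
\begin{align*}
\widehat F(w,0)&=\widehat g(w)+2\widehat h(w)+2\widehat s(w),\\
\widehat F(w,3)&=\widehat g(w)+2\widehat h(w)-\widehat s(w),\\
\widehat F(w,1)&=\widehat g(w)-\widehat h(w)-12\,\mathrm{Re}\,B(w).
\end{align*}
\end{theorem}
\begin{proof}
By (\ref{eq:F}), we have
\[
\widehat F(w,y)=\widehat g(w)+(\w^y+\w^{-y})\widehat h(w)
+\sum_v\zeta^{v\cdot w}\sum_{z\in\Z_9^\ast}\varphi(z^{-1}v)\zeta^{yz}.
\]
Pairing $z$ with $-z$, we see that the inner sum equals $2s(v)$ for $y=0$ and $-s(v)$ for $y=3$. This proves the first two formulae.

For $y=1$, we replace $v$ by $zv$, and the double sum becomes $\sum_v\varphi(v)\,c(1+v\cdot w)$. The vectors $v\in3\Z_9^2$ contribute nothing, since $1+v\cdot w$ is then a unit. By (\ref{eq:gauss}) and (\ref{eq:phi}), the six vectors $tL_j$ contribute
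\[
-6\beta(L_j)\theta(L_j\cdot w)-6\,\overline{\beta(L_j)\theta(L_j\cdot w)}.
\]
Summing over $L$ and $j$ completes the proof.
\end{proof}

Note that $B$ vanishes on $3\Z_9^2$ and that $B(tw)=\theta(t)B(w)$. Hence, it suffices to know $B$ on the twelve vectors $L_j$.

\begin{lemma}\label{le:B}
Put $L[r]=\sum_j\beta(L_j)\w^{rj}$ for $r\in\Z_3$. Then, for $l\in\Z_3$,
\begin{align*}
B(X_l)&=X[0]+\w^lP[-1]+\w^{-l}Q[-1],&
B(P_l)&=\wb P[0]+\w^{-l}X[1]+\w^lY[1],\\
B(Y_l)&=Y[0]+\w^lP[1]+\w^{-l}Q[1],&
B(Q_l)&=\wb Q[0]+\w^{-l}X[-1]+\w^lY[-1].
\end{align*}
\end{lemma}
\begin{proof}
The products $X_j\cdot Y_l$ and $P_j\cdot Q_l$ are nonunits. The remaining products are $X_j\cdot X_l=Y_j\cdot Y_l=1$, $P_j\cdot P_l=Q_j\cdot Q_l=2$, and
\begin{align*}
X_j\cdot P_l&=1+3(j-l),&X_j\cdot Q_l&=1-3(j+l),\\
Y_j\cdot P_l&=1+3(j+l),&Y_j\cdot Q_l&=-(1+3(l-j)).
\end{align*}
Applying $\theta$, we obtain the assertion.
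\end{proof}

\section{Constructions of Paley type partial difference sets}\label{sec:const}
\subsection{General construction}
We first describe how the five functions are put together.

\begin{lemma}\label{le:five}
Let $H$ be a group of order $n^2$, and let $F_0,\ldots,F_4$ be even functions on $H$. Assume that $F_0(0)=0$ and that all other values of these functions are $\pm1$. Put
\[
E_0=F_0+2\sum_{m=1}^4F_m,\qquad E_i=F_0+3F_i-\sum_{m=1}^4F_m\quad(1\le i\le4).
\]
If $\widehat E_0(\chi_0)=0$ and all other values of $\widehat E_0,\ldots,\widehat E_4$ are $\pm3n$, then $H\times\Z_3^2$ contains a Paley type PDS.
\end{lemma}
\begin{proof}
Let $K_1,\ldots,K_4$ be the subgroups of order $3$ of $\Z_3^2$. Define $f(x,0)=F_0(x)$, and $f(x,y)=F_i(x)$ for $y\in K_i\setminus\{0\}$. Let $\chi$ and $\psi$ be characters of $H$ and $\Z_3^2$, respectively. If $\psi$ is trivial, then $\widehat f(\chi,\psi)=\widehat E_0(\chi)$. Otherwise, the kernel of $\psi$ is some $K_i$. The sum of $\psi$ over $K_m\setminus\{0\}$ is then $2$ or $-1$ according as $m=i$ or not, so that $\widehat f(\chi,\psi)=\widehat E_i(\chi)$. Hence, $f$ is a Paley function.
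\end{proof}

Next, we need a product construction. It is the group version of the construction of conference matrices of order $n^k+1$ due to Belevitch \cite{B50}, Goldberg \cite{G66} and Turyn \cite{T71}, and the case $k=2$ is Theorem~\ref{thm:known}~(iv). We include a proof because our factors need not be isomorphic.

\begin{lemma}\label{le:prod}
If the groups $G_1,\ldots,G_k$ have the same order $n$ and contain Paley type PDSs, then $G_1\times\cdots\times G_k$ contains a Paley type PDS.
\end{lemma}
\begin{proof}
Let $f_i$ be a Paley function on $G_i$. Define
\[
T_i(x)=\begin{pmatrix}f_i(x)&\delta(x)\\1&0\end{pmatrix},\quad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
W=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $f(x_1,\ldots,x_k)=\Tr(S\,T_1(x_1)\cdots T_k(x_k))$. Clearly, $f$ is even.

Let $\mathcal C$ be the set of $2\times2$ matrices having one zero column and one column with entries $\pm1$. This set is closed under products and under multiplication by $W$ on either side. Moreover, $\Tr(SC)=\pm1$ for $C\in\mathcal C$, while $\Tr(SW^k)=0$. Since $T_i(0)=W$ and $T_i(x)\in\mathcal C$ for $x\neq0$, we have $f(0)=0$ and $f=\pm1$ elsewhere.

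Now put $\Delta=\mathrm{diag}(1,\sqrt n)$. Taking Fourier transforms entrywise, we get $\widehat T_i(\chi)=\sqrt n\,\Delta N_i(\chi)\Delta^{-1}$, where
\[
N_i(\chi_0)=W,\qquad N_i(\chi)=\begin{pmatrix}\pm1&1\\0&0\end{pmatrix}\quad(\chi\neq\chi_0).
\]
Since $S$ commutes with $\Delta$, it follows that
\[
\widehat f(\psi_1,\ldots,\psi_k)=n^{k/2}\,\Tr\bigl(S\,N_k(\psi_k)^{\top}\cdots N_1(\psi_1)^{\top}\bigr).
\]
By the preceding paragraph, this is $0$ if all $\psi_i$ are trivial and $\pm n^{k/2}$ otherwise. Thus, $f$ is a Paley function.
\end{proof}

\subsection{The group $\Z_9^3\times\Z_3^2$}
In this subsection, we use signs $\e=\e(L)$ and $\rho=\rho_i(L)$, $1\le i\le4$, given by
\[
\begin{array}{|c||r|r|r|r|}
\hline
L&X&Y&P&Q\\
\hline
\e&1&1&-1&-1\\
\rho_1=\rho_2&1&-1&1&-1\\
\rho_3=\rho_4&-1&1&-1&1\\
\hline
\end{array}
\]
Note that
\begin{equation}\label{eq:zero}
\sum_L\e(L)=0,\qquad\sum_L\rho_i(L)=0,\qquad\sum_{i=1}^4\rho_i(L)=0.
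\end{equation}
For $0\le i\le4$, let $F_i\in\mathcal F$ be the function whose data $(g_i,h_i,s_i,\beta_i)$ are given in Tables~\ref{Tab1} and \ref{Tab2}. Triples are always listed in the order of indices $0,1,-1$.

\begin{table}[ht]
\caption{The invariant functions $g,h,s$ (here $1\le i\le4$)}\label{Tab1}
\[
\begin{array}{|c||r|r|r|r|r|}
\hline
&0&3L_0&L_0&L_1&L_{-1}\\
\hline
g_0&0&-1&-1&-1&-1\\
h_0&1&-\e&-\e&\e&\e\\
s_0&3&-3\e&-3\e&-\e&-\e\\
\hline
g_i&1&-\e&-\e&-\rho&-\rho\\
h_i&1&\e&\rho&-\rho&\rho\\
s_i&3&-3\rho&\e&\rho&-\rho\\
\hline
\end{array}
\]
\end{table}

\begin{table}[ht]
\caption{The triples $(\beta_i(L_0),\beta_i(L_1),\beta_i(L_{-1}))$}\label{Tab2}
\[
\begin{array}{|c||c|c|c|c|}
\hline
i&X&Y&P&Q\\
\hline
0&(0,-1,-1)&(0,-1,-1)&(0,1,1)&(0,1,1)\\
1&(\w,1,-\w)&(\wb,-\wb,1)&(-1,1,-1)&(-\wb,-\wb,\w)\\
2&(\wb,1,-\wb)&(\w,-\w,1)&(-\wb,\w,-\wb)&(-1,-1,1)\\
3&(\wb,-1,\w)&(\wb,\w,-1)&(-\w,-1,\w)&(-\w,\w,-1)\\
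4&(\w,-1,\wb)&(\w,\wb,-1)&(-\wb,-1,\wb)&(-\wb,\wb,-1)\\
\hline
\end{array}
\]
\end{table}

Comparing the signs in the two tables, we see that every pair $(s_i(L_j),\beta_i(L_j))$ is admissible. Hence, $F_0(0)=0$ and all other values of $F_0,\ldots,F_4$ are $\pm1$. Put
\[
\beta_i^\ast=\overline{\beta_i}\quad(i=1,2),\qquad\beta_i^\ast=\beta_i\quad(i=0,3,4).
\]
The pairs $(s_i(L_j),\beta_i^\ast(L_j))$ are again admissible. Let $B_i$ be the function attached to $\beta_i$ in Theorem~\ref{thm:fourier}.

\begin{lemma}\label{le:key}
On the twelve vectors $L_j$, it holds that
\[
B_0+2\sum_{m=1}^4B_m=9\beta_0^\ast,\qquad
B_0+3B_i-\sum_{m=1}^4B_m=9\beta_i^\ast\quad(1\le i\le4).
\]
\end{lemma}
\begin{proof}
We use $1+\w+\wb=0$ throughout. By Table~\ref{Tab2}, the triples $(L[0],L[1],L[-1])$ of Lemma~\ref{le:B} are
{\small
\[
\begin{array}{|c||c|c|c|c|}
\hline
i&X&Y&P&Q\\
\hline
0&(-2,1,1)&(-2,1,1)&(2,-1,-1)&(2,-1,-1)\\
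1&(1,2\w-1,\w)&(1,2\wb-1,\wb)&(-1,2\w,2\wb)&(\w-2\wb,-\wb,-\w)\\
2&(1,\wb,2\wb-1)&(1,\w,2\w-1)&(\w-2\wb,-\w,-\wb)&(-1,2\wb,2\w)\\
3&(-2,-2\w,\wb)&(-2,\wb,-2\w)&(-1,1-2\w,-\w)&(-1,-\w,1-2\w)\\
4&(-2,\w,-2\wb)&(-2,-2\wb,\w)&(-1,-\wb,1-2\wb)&(-1,1-2\wb,-\wb)\\
\hline
\end{array}
\]}%
Substituting them into Lemma~\ref{le:B}, we obtain the triples $(B_i(L_0),B_i(L_1),B_i(L_{-1}))$:
{\footnotesize
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{|c||c|c|c|c|}
\hline
i&X&Y&P&Q\\
\hline
0&(-4,-1,-1)&(-4,-1,-1)&(-2\w,-3-2\w,-3-2\w)&(-2\w,-3-2\w,-3-2\w)\\
1&(2+3\wb,2,2+3\w)&(2+3\w,2+3\wb,2)&(\w-3,6+\w,\w)&(-2\w,3-2\w,-2\w)\\
2&(2+3\w,2,2+3\wb)&(2+3\wb,2+3\w,2)&(-2\w,-2\w,3-2\w)&(\w-3,\w,6+\w)\\
3&(2+3\wb,-4,3\w-1)&(2+3\wb,3\w-1,-4)&(-2\w,\w,3+4\w)&(-2\w,3+4\w,\w)\\
4&(2+3\w,-4,3\wb-1)&(2+3\w,3\wb-1,-4)&(3+4\w,\w,-2\w)&(3+4\w,-2\w,\w)\\
\hline
\end{array}
\]}%
A comparison with Table~\ref{Tab2} shows that
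\begin{equation}\label{eq:common}
B_i=3\beta_i^\ast+\kappa\qquad(1\le i\le4),
\end{equation}
where $\kappa$ is $(2,-1,-1)$ for $L=X,Y$ and $(\w,3+\w,3+\w)$ for $L=P,Q$. The point is that $\kappa$ does not depend on $i$.

Furthermore, $\sum_{m=1}^4B_m$ is $(2,-4,-4)$ for $L=X,Y$ and $(\w,6+\w,6+\w)$ for $L=P,Q$. Hence,
\[
B_0+2\sum_{m=1}^4B_m=9\beta_0,\qquad B_0-\sum_{m=1}^4B_m=-3\kappa.
\]
Together with (\ref{eq:common}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{le:five} with $H=\Z_9^3$ and $n=27$. Since $\widehat E_i\in\mathcal F$, it is sufficient to evaluate $\widehat E_i(w,y)$ for $y=0,3,1$.

We have $g_0=\delta-1$. By (\ref{eq:zero}), Lemma~\ref{le:plane} applies to all the other functions in Table~\ref{Tab1}. Hence, we obtain the following values. In this and the next two tables, $1\le i\le4$, $\e=\e(L)$ and $\rho=\rho_i(L)$.
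\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|}
\hline
w&0&3L_0^\perp&L_0^\perp&L_1^\perp&L_{-1}^\perp\\
\hline
\widehat g_0&-80&1&1&1&1\\
\widehat h_0&1&1+9\e&1-15\e&1+3\e&1+3\e\\
\widehat s_0&3&3-45\e&3-21\e&3-3\e&3-3\e\\
\hline
\widehat g_i&1&1-9\e-18\rho&1-9\e+6\rho&1-3\rho&1-3\rho\\
\widehat h_i&1&1+9\rho&1+3\e+6\rho&1+3\e-12\rho&1+3\e+6\rho\\
\widehat s_i&3&3+9\e&3+6\e-9\rho&3-3\e&3-3\e-18\rho\\
\hline
\end{array}
\]
For $F\in\mathcal F$ with data $(g,h,s,\beta)$, write $d_F=\widehat g-\widehat h$. This is an invariant function depending linearly on $F$. By Theorem~\ref{thm:fourier}, we get
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|}
\hline
w&0&3L_0^\perp&L_0^\perp&L_1^\perp&L_{-1}^\perp\\
\hline
\widehat F_0(w,0)&-72&9-72\e&9-72\e&9&9\\
\widehat F_0(w,3)&-81&63\e&-9\e&9\e&9\e\\
d_{F_0}(w)&-81&-9\e&15\e&-3\e&-3\e\\
\hline
\widehat F_i(w,0)&9&9+9\e&9+9\e&9-27\rho&9-27\rho\\
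\widehat F_i(w,3)&0&-18\e&-9\e+27\rho&9\e-27\rho&9\e+27\rho\\
d_{F_i}(w)&0&-9\e-27\rho&-12\e&-3\e+9\rho&-3\e-9\rho\\
\hline
\end{array}
\]
By (\ref{eq:zero}), the terms containing $\rho$ cancel in the sum over $1\le i\le4$. Therefore, we have
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||r|r|r|r|r|}
\hline
w&0&3L_0^\perp&L_0^\perp&L_1^\perp&L_{-1}^\perp\\
\hline
\widehat E_0(w,0)&0&81&81&81&81\\
\widehat E_0(w,3)&-81&-81\e&-81\e&81\e&81\e\\
d_{E_0}(w)&-81&-81\e&-81\e&-27\e&-27\e\\
\hline
\widehat E_i(w,0)&-81&-81\e&-81\e&-81\rho&-81\rho\\
\widehat E_i(w,3)&-81&81\e&81\rho&-81\rho&81\rho\\
d_{E_i}(w)&-81&-81\rho&27\e&27\rho&-27\rho\\
\hline
\end{array}
\]
The listed vectors $w$ represent all the orbits of $\Z_9^\ast$ on $\Z_9^2$. Thus, the condition of Lemma~\ref{le:five} holds for $y=0$ and $y=3$. It also holds for $y=1$ and $w\in3\Z_9^2$, because in this case $\widehat E_i(w,1)=d_{E_i}(w)=\pm81$ for $0\le i\le4$.

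It remains to treat $y=1$ and $w=tL_j$ with $t\in\Z_9^\ast$. Interchanging $X$ with $Y$ and $P$ with $Q$ fixes $\e$ and changes the sign of $\rho$. Hence, the last table and Table~\ref{Tab1} give
\[
d_{E_i}(L_j)=27s_i(L_j)\qquad(0\le i\le4).
\]
By Theorem~\ref{thm:fourier} and Lemma~\ref{le:key}, it follows that
\[
\widehat E_i(tL_j,1)=27\Bigl(s_i(L_j)-4\,\mathrm{Re}\bigl(\theta(t)\beta_i^\ast(L_j)\bigr)\Bigr)\qquad(0\le i\le4).
\]
Since $(s_i(L_j),\beta_i^\ast(L_j))$ is admissible, this equals $\pm81$ by (\ref{eq:adm}), which completes the proof.
\end{proof}

\subsection{Infinite families}
We need one necessary condition. Restrictions of this kind go back to Johnsen \cite{J66} for skew Hadamard difference sets and to Leung and Ma \cite{LM95} for Paley type PDSs. We give the short proof for completeness.

\begin{lemma}\label{le:repeat}
Let $p$ be an odd prime, and let $G=\Z_{p^r}\times A$ be a $p$-group of square order, where $r\ge2$ and $p^{r-1}A=0$. Then, $G$ contains no Paley type PDS.
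\end{lemma}
\begin{proof}
Suppose that $f$ is a Paley function on $G$, and put $v=|G|$. The subgroup $Z=p^{r-1}G$ has order $p$. It is contained in $N=\{x\,|\,p^{r-1}x=0\}$, which has index $p$. For $x\notin N$, we have
\[
x+Z=\{(1+jp^{r-1})x\,|\,0\le j<p\},
\]
so $f$ is constant on $x+Z$ by (\ref{eq:mult}). Hence, $\widehat f(\chi)=\sum_{x\in N}f(x)\chi(x)$ for each of the $v-v/p$ characters $\chi$ which are nontrivial on $Z$. Parseval's identity for $f\cdot1_N$ now gives $(v-v/p)v\le v(v/p-1)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The case $a=1$ is excluded by Lemma~\ref{le:repeat}. For the converse, put $H_c=\Z_9^c\times\Z_3^{8-2c}$, a group of order $3^8$. The groups $\Z_3^4$ and $\Z_9^2$ contain Paley type PDSs by Theorem~\ref{thm:known}. Hence, so do $H_0$, $H_2$ and $H_4$ by Lemma~\ref{le:prod}. The group $H_3$ contains one by Theorem~\ref{thm:main}.

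Every $a\neq1$ with $0\le a\le4k$ is a sum $c_1+\cdots+c_k$ with all $c_i\in\{0,2,3,4\}$. Indeed, write $a=4m+r$ with $0\le r\le3$. If $r\neq1$, take $m$ fours, followed by $r$ if $r\neq0$. If $r=1$, then $1\le m<k$, and we take $m-1$ fours, a two and a three. In either case, fill the remaining places with zeros. Then $G\cong H_{c_1}\times\cdots\times H_{c_k}$, and Lemma~\ref{le:prod} applies.
\end{proof}

\begin{example}
\begin{itemize}
\item[(i)] For every $k\ge1$, the groups $\Z_9^3\times\Z_3^{8k-6}$ and $\Z_{3^{4k}}^2$ have the same order and contain Paley type PDSs. By Lemma~\ref{le:prod}, so does their product. Thus, there are counterexamples to Problem~\ref{prob} of arbitrarily large exponent.
\item[(ii)] By \cite[Theorem~5.3]{DPSS}, a Paley type PDS in a group of order $v$ and a skew Hadamard difference set in a group of order $v\pm2$ yield a Paley--Hadamard difference set in the product of the two groups. The number $3^8+2=6563$ is a prime congruent to $3$ modulo $4$. Hence, $\Z_9^3\times\Z_3^2\times\Z_{6563}$ contains a Paley--Hadamard difference set.
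\end{itemize}
\end{example}

\subsection{Groups of order at most $3^8$}
\begin{proof}[Proof of Theorem~\ref{thm:min}]
By Lemma~\ref{le:repeat}, the largest cyclic factor of a group as in the theorem must occur at least twice. Going through the partitions of $2$, $4$, $6$ and $8$, we find that the only such groups which are not direct squares are
\[
\Z_9^3,\qquad\Z_{27}^2\times\Z_9,\qquad\Z_9^3\times\Z_3^2.
\]
Suppose that $G$ is one of the first two and that $f$ is a Paley function on $G$. Put $V=\{x\in G\,|\,3x=0\}\cong\F_3^3$, and let $U$ be a $2$-dimensional subspace of $V$.

In the first group, we can write $U=\langle3x,3y\rangle$. In the second, $U$ meets the $2$-dimensional subspace $9G$ nontrivially, so we can write $U=\langle9x,3y\rangle$. In both cases, $U'=\langle x\rangle\oplus\langle y\rangle$ has order $3\sqrt{|G|}$ and satisfies $U'\cap V=U$. Hence,
\[
\sum_{u\in U'}f(u)=\frac{|U'|}{|G|}\sum_{\chi|_{U'}=1}\widehat f(\chi)\equiv0\pmod3.
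\]
The orbits of $u\mapsto4u$ on $U'\setminus U$ have lengths divisible by $3$. By (\ref{eq:mult}), we obtain $\sum_{u\in U}f(u)\equiv0\pmod3$.

Now regard $f$ as a function with values $\pm1$ on the $13$ points of the projective plane of $V$. Let $\sigma$ be its total sum, and let $\sigma_U$ be its sum on the line $U$. We have just seen that every $\sigma_U$ is divisible by $3$. Every point lies on four lines and two distinct points lie on one line, so
\[
\sum_U\sigma_U=4\sigma,\qquad\sum_U\sigma_U^2=39+\sigma^2.
\]
The first equation gives $3\,|\,\sigma$, and then the second gives $9\,|\,39$, a contradiction. Together with Theorem~\ref{thm:main}, this shows the assertion.
\end{proof}

\section{Final remarks}
We end by stating what remains open. Theorem~\ref{thm:main} settles Problem~\ref{prob}, and Theorem~\ref{thm:family} determines the groups of exponent at most $9$ and order $3^{8k}$ containing Paley type PDSs. The restriction on the order comes from Lemma~\ref{le:prod}, whose factors must have equal orders. For example, we do not know whether $\Z_9^3\times\Z_3^4$ contains a Paley type PDS.

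Our construction depends on the arithmetic of $\Z_9$, and we have no analogue of it for primes $p\ge5$. It would be interesting to decide whether $\Z_{p^2}^3\times\Z_p^{2d}$ contains a Paley type PDS for every odd prime $p$ and some $d$. Finally, the construction uses the rationality of character values in square order. It does not decide whether groups of nonsquare order containing Paley type PDSs or skew Hadamard difference sets must be elementary abelian.

\begin{thebibliography}{99}
\bibitem{B50} V. Belevitch, Theory of $2n$-terminal networks with applications to conference telephony, {\it Electr. Commun.} {\bf 27} (1950), 231--244.
\bibitem{BV22} A. E. Brouwer, H. Van Maldeghem, {\it Strongly Regular Graphs}, Cambridge University Press, 2022.
\bibitem{CRX96} Y. Q. Chen, D. K. Ray-Chaudhuri, Q. Xiang, Constructions of partial difference sets and relative difference sets using Galois rings II, {\it J. Combin. Theory Ser. A} {\bf 76} (1996), 179--196.
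\bibitem{D94} J. A. Davis, Partial difference sets in $p$-groups, {\it Arch. Math.} {\bf 63} (1994), 103--110.
\bibitem{DPSS} J. A. Davis, J. Polhill, K. Smith, E. Swartz, Nonabelian partial difference sets constructed using abelian techniques, arXiv:2307.15648.
\bibitem{G66} K. Goldberg, Hadamard matrices of order cube plus one, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966), 744--746.
\bibitem{HLX01} X.-D. Hou, K. H. Leung, Q. Xiang, New partial difference sets in $\Z_{p^2}^t$ and a related problem about Galois rings, {\it Finite Fields Appl.} {\bf 7} (2001), 165--188.
\bibitem{J66} E. C. Johnsen, Skew-Hadamard abelian group difference sets, {\it J. Algebra} {\bf 4} (1966), 388--402.
\bibitem{LM95} K. H. Leung, S. L. Ma, Partial difference sets with Paley parameters, {\it Bull. London Math. Soc.} {\bf 27} (1995), 553--564.
\bibitem{M94} S. L. Ma, A survey of partial difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 221--261.
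\bibitem{P33} R. E. A. C. Paley, On orthogonal matrices, {\it J. Math. Phys.} {\bf 12} (1933), 311--320.
\bibitem{P02} J. Polhill, Constructions of nested partial difference sets with Galois rings, {\it Des. Codes Cryptogr.} {\bf 25} (2002), 299--309.
\bibitem{P10} J. Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, {\it J. Combin. Theory Ser. A} {\bf 117} (2010), 1027--1036.
\bibitem{T71} R. J. Turyn, On $C$-matrices of arbitrary powers, {\it Canad. J. Math.} {\bf 23} (1971), 531--535.
\bibitem{W19} Z. Wang, New necessary conditions for Paley type partial difference sets in Abelian groups, arXiv:1901.10063.
\bibitem{W20} Z. Wang, Paley type partial difference sets in abelian groups, {\it J. Combin. Des.} {\bf 28} (2020), 149--152.
\end{thebibliography}
\end{document}
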